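\documentclass[runningheads,a4paper]{llncs}
\usepackage{amssymb,amsmath}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Heading}[1]{\paragraph{\bf #1}}

\begin{document}
\pagestyle{plain}

\title{Faster Exact Equilibria for\\ Infinitely Repeated Alternating Move Games}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We study games in which $k$ players take turns revising their actions and are paid long-run averages.
Velner~\cite{velner} proved that computing an exact equilibrium is polynomially equivalent to solving mean-payoff games, and OpenAI~\cite{openai} recently solved the latter in strongly polynomial time.
The best strongly polynomial bound we know of is $O(N^{58.70})$ arithmetic operations for $N$ vertices~\cite{comin,hm}.
We strengthen these results in two ways.
(1)~We solve mean-payoff games deterministically in $O(N^{42})$ operations, and in $O(N^{38}\log(NW))$ operations when the weights are integers bounded by $W$. A Las Vegas version takes $O(N^{40})$ expected operations. The same bounds hold for an exact equilibrium of a two-player zero-sum game with $N$ actions per player.
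(2)~For every $k$, we compute from $k$ mean-payoff games and one linear program a pure \emph{subgame-perfect} equilibrium whose social welfare is maximal among all mixed Nash equilibria.
\end{abstract}

\section{Introduction}
Consider firms that revise their prices in a fixed cyclic order, each seeing the prices currently posted by its rivals.
A price stays in force until its owner's next turn, and each firm cares about its average profit in the long run.
This is an \emph{infinitely repeated alternating move game}.

Roth, Balcan, Kalai and Mansour~\cite{roth} gave an FPTAS for approximate equilibria of these games and asked about exact ones.
Velner~\cite{velner} showed that exact equilibria, even for two-player zero-sum games, are polynomially equivalent to mean-payoff games on graphs~\cite{em,zp}.
He also showed that a polynomial algorithm for mean-payoff games would yield a pure Nash equilibrium of maximal social welfare.

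Such an algorithm was found in 2026 by OpenAI~\cite{openai}.
Its core is a recursive \emph{price search}, of which accounts appear in~\cite{comin,fearnley,lxf}.
Comin~\cite{comin} refined the search and obtained $O(N^{175})$ arithmetic operations for games with $N$ vertices.
From the algorithms of Hajiaghayi and Mittal~\cite{hm} he derived $O(N^{58.70})$ operations for mean-payoff games and $O(N^{40}(\pi+1))$ for parity games with $\pi$ priorities.
To our knowledge these are the best bounds to date.

Our results are the following.
\begin{itemize}
\item Mean-payoff games with integer weights bounded by $W$ can be solved deterministically in
\[O\bigl(N^{38}\min\{\log (NW),\,N^4\}\bigr)\]
operations, and by a Las Vegas algorithm in $O(N^{40})$ expected operations.
Hence an exact equilibrium of a two-player zero-sum $n$-action game takes $O(n^{42})$ operations.
For parity games the bound is $O(N^{38}\pi)$.
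\item For $k$ players, a welfare-optimal equilibrium can be made pure and subgame-perfect.
It is computed from $k$ mean-payoff games and one linear program.
The equilibria of~\cite{velner} rely on permanent punishments, which the punishers may prefer not to carry out.
\end{itemize}

We keep the skeleton of OpenAI's search: a recursion of logarithmic depth, a market of experts that bet on signs, the lending of weight to recursive calls, and a boosting argument (cf.~\cite{fs}) for the median.
We also use Comin's idea of testing one returned price against a range of thresholds.
In those algorithms an expert specifies several coordinates together with numerical guesses, so the weights become complicated functions of several variables.
The new step is to separate the two ingredients.
Between calls we store one number for each tuple of coordinates, and we store numerical information only in one-dimensional distributions.
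A call makes a constant number of proposals.
So either a few quantiles of these distributions imitate the hidden solution throughout the call, or the solution lies in a set of tiny weight that the call can identify and reward without any query.
As a result, each market has only $O(d^6)$ experts in dimension $d$, and an expert needs no extra coordinate to describe its threshold.
The second result adapts the finite punishments of the perfect folk theorem~\cite{as,rubinstein,dutta}.

One would like an algorithm with a small exponent, and we do not obtain one.
Our hidden constants are also far too large for practical use.

Section~\ref{sect:def} contains the definitions and the known results that we use.
Section~\ref{sect:search} presents the search and derives the first result, and Section~\ref{sect:opt} proves the second.
Two implementation lemmas and the randomized version are proved in the appendix.

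\section{Definitions}\label{sect:def}
We count arithmetic operations and comparisons on rational numbers, as in~\cite{comin}.
In all our algorithms the numbers have bit length polynomial in the input length.

\subsection{Alternating move repeated games}
\Heading{Plays and utilities.}
There are $k\geq2$ players.
Player $i$ has a set $A_i$ of $n$ actions and a rational utility function $u_i:A_1\times\dots\times A_k\to[-1,1]$.
The players move in cyclic order, starting from an arbitrary fixed action vector.
In each round the mover chooses an action, and every player $i$ receives $u_i(a)$, where $a$ lists the latest actions.
Strategies may randomize and may depend on the whole history.
The utility of a player is the limit inferior of his expected average reward.

\Heading{Equilibria.}
A strategy profile is an \emph{equilibrium} if no player can raise his utility by changing only his own strategy.
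It is \emph{subgame-perfect} if its continuation after every finite history is an equilibrium.
Its \emph{social welfare} is the sum of the utilities.
An equilibrium is \emph{optimal} if no equilibrium has larger social welfare.

\Heading{The game graph.}
The graph $G$ has a vertex $(i,a_{-i})$, owned by player $i$, for every list $a_{-i}$ of actions of the other players.
For each action vector $a$ and each $i$, it has an edge from $(i,a_{-i})$ to $(i+1,a_{-(i+1)})$ with rewards $u_1(a),\dots,u_k(a)$, where indices are taken modulo $k$.
This graph is strongly connected and has $kn^{k-1}$ vertices. Its infinite paths are the plays.

\subsection{Mean-payoff games on graphs}
A \emph{mean-payoff game} is played on a weighted directed graph without sinks, whose vertices are divided between a maximizer and a minimizer.
The owner of the current vertex chooses the next edge, and the payoff is the limit inferior of the average weight.
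A strategy is \emph{memoryless} if it depends only on the current vertex.

\begin{theorem}[\cite{em}]\label{thm:em}
Every vertex of a mean-payoff game has a value, and each player has a memoryless strategy that is optimal from all vertices.
\end{theorem}
To \emph{solve} a game is to compute the values and two such strategies.

\subsection{Price search}
A \emph{slot} is a pair $s=(i,h)$ with $1\le i\le d$ and $h=\pm1$.
Let $S$ be the set of the $2d$ slots, and write $-s=(i,-h)$.
For a vector $y\in\Q^d$ put $y_s=hy_i$.
Each slot has a hidden integer \emph{demand} $q_s\in[-R,R]$.
At a \emph{price} $y\in\Q^d$, the \emph{surplus} of $s$ and the largest surplus are
\[e_s(y)=q_s-y_s,\qquad e(y)=\max_{s\in S}e_s(y).\]
An oracle answers a query $y$ with a vector $z\in\{\pm1\}^d$ such that
\begin{equation}\label{eq:oracle}
e_s(y)=e(y)\geq0\quad\Longrightarrow\quad z_s=1 .
\end{equation}
The \emph{price search problem}~\cite{openai} is to find $x$ with $e(x)\le0$.
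We write $L=\log_2(dR+2)$.

The next theorem collects the reductions that we need.
Its second part rests on a compression theorem of~\cite{hm}.

\begin{theorem}[{\cite[Lemmas 11--13 and Section 3.4]{comin}}]\label{thm:red}
Consider a mean-payoff game with $N$ vertices and integer weights of absolute value at most $W$, where $W\geq1$.
\begin{enumerate}
\item In $O(N^2+\log (NW))$ operations one can set up a price search problem with $d=N$ and $L=O(\log(2NW))$ whose oracle costs $O(N^2)$ operations per query.
Any solution yields optimal memoryless strategies for both players in $O(N^2)$ operations.
\item In $O(N^{40})$ operations one can replace the weights by integers of $O(N^4)$ bits without changing the optimal memoryless strategies.
\end{enumerate}
\end{theorem}

\section{Two-Player Zero-Sum Games Can Be Solved in $O(n^{42})$ Operations}\label{sect:search}
Most of this section is devoted to the following theorem.

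\begin{theorem}\label{thm:search}
The price search problem can be solved deterministically with $O(d^{29.8}L)$ queries and $O(d^{37.8}L+d^{32}L^2)$ operations, on numbers of bit length polynomial in $d$ and $L$.
\end{theorem}

We describe the algorithm in Subsection~\ref{subsec:alg}, prove it correct in Subsection~\ref{subsec:correct}, and count its operations in Subsection~\ref{subsec:time}.
Throughout,
\[\delta=\tfrac18,\qquad \eta=\tfrac1{12},\qquad c=2^{-19},\qquad r=200001,\qquad
\theta=\tfrac{48}{13},\qquad \alpha=\tfrac{8\sqrt6}{13},\]
and $D$ is the least odd integer with $\alpha^D>2d$.
Medians of vectors are taken coordinatewise.

\subsection{The algorithm}\label{subsec:alg}
We refer to the recursive calls as \emph{nodes}.
Nodes of depth $D$ are \emph{leaves}, and nodes of depth $0,\dots,D-1$ are \emph{internal}.

\Heading{Accounts.}
A node receives positive weights on finitely many \emph{accounts}, which are of three kinds.
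\begin{itemize}
\item A \emph{team} is a tuple $T\in S^6$.
\item A \emph{difference guess} is a triple $(s,p,\Delta)$ with $s,p\in S$ and $\Delta\in\Z\cap[-2R,2R]$.
It is \emph{true} if $\Delta=q_s-q_p$.
\item A \emph{threshold guess} is a pair $(s,\xi)$ with $s\in S$ and $\xi\in\Q$.
It is \emph{true for the threshold $t$} if $\xi=q_s-t$.
\end{itemize}
All teams and all difference guesses are present at every node.
The node returns a price and a \emph{multiplier} $\mu(\kappa)\geq0$ for each account $\kappa$.

The difference guesses with a given $(s,p)$ form a \emph{line}, and so do the threshold guesses with a given $s$.
We regard a line as a weighted set of numbers.
The \emph{cut} of a price $y$ is $y_s-y_p$ on the line $(s,p)$, and $y_s$ on the line $s$.

\Heading{Grids.}
A \emph{grid of order $M$} on a line is a set of at most $M+1$ of its guesses, including the least and the greatest.
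We require that the guesses strictly between two consecutive grid points carry at most a $2/M$ fraction of the weight of the line.
On entry, an internal node uses its input weights to compute on every line grids $G_0,\dots,G_r$ of orders $M_i=2^{43}4^i$.

\Heading{Experts.}
Let $T=(s_1,\dots,s_6)$ be a team, and consider the complete graph on $\{0,\dots,6\}$.
The edge $\{0,l\}$ corresponds to the line $s_l$ and to a variable $b_l$.
The edge $\{l,l'\}$ with $1\le l<l'$ corresponds to the line $(s_l,s_{l'})$ and to the difference $b_l-b_{l'}$.
An \emph{expert} of $T$ is an outcome of the following experiment.
\begin{quote}
Choose one of the $7^5$ spanning trees uniformly.
For each of its edges, choose $i\in\{0,\dots,r\}$ with probability proportional to $2^{-i}$, and then a uniform point of the grid $G_i$ on the corresponding line.
\end{quote}
The six chosen numbers determine a vector $b\in\Q^6$.
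The node divides the weight of $T$ among its experts in proportion to their probabilities.
From then on, the weight of $T$ means their total weight.
The number of experts of a team is bounded by an absolute constant.

At a price $y$, a vector $b$ attached to $T$ has seven \emph{options}.
Option $l\geq1$ has utility $b_l-y_{s_l}$, and option $0$ has utility $0$.
Given $v\in\{\pm1\}^d$, option $l\geq1$ pays $v_{s_l}$, and option $0$ pays $0$.
The \emph{gain} $g$ of $b$ is the least payment among its options of maximum utility.
A price is \emph{balanced} if, for every $v$, the average gain of all experts under their current weights is at most $2c$.

\Heading{Probes.}
An internal node performs $r$ \emph{probes} in sequence. Each has four steps.
\begin{enumerate}
\item Find a balanced price $y$, called the \emph{proposal}.
\item Call a child.
Teams and difference guesses keep their current weights $w$.
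The threshold guess $(s,\xi)$ gets the weight $w(s,\xi)+\sum_{p}w(s,p,\xi-y_p)$.
Here absent accounts have weight zero, and $(s,\xi)$ is present if this sum is positive.
Let the child return the price $x$ and the multipliers $\mu'$.
\item Query the oracle at $x$ to get $z$.
Put $v_i=\operatorname{sgn}(x_i-y_i)$ if $x_i\neq y_i$, and $v_i=z_i$ otherwise.
\item Put $\rho=\mu'$ on teams and on threshold guesses, and
\[\rho(s,p,\Delta)=\mu'(s,p,\Delta)+\mu'(s,\Delta+y_p).\]
Multiply the weight of every expert and every guess by
\begin{equation}\label{eq:update}
(1-3c)(1+\eta g)+c\rho .
\end{equation}
An expert uses its gain for $(y,v)$ and the value of $\rho$ on its team.
A guess uses $g=0$.
\end{enumerate}

\Heading{Return values.}
An internal node returns the median of the $r$ prices returned by its children.
The multiplier of a team is its final weight divided by its input weight.

A guess is \emph{settled at level $i$} if it is a point of $G_i$, or if the closed interval between its two neighbors in $G_i$ contains no cut of the node's $r$ proposals.
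Its \emph{rank} is the least level at which it is settled, or $r+1$ if there is none.
Its \emph{reward} $\nu$ is $0$ for rank $0$, and $2^{21+i}$ for rank $i\geq1$.
Its multiplier is $(f+\nu)/2$, where $f$ is its final weight divided by its input weight.

A leaf returns the median of the current proposals of its $D$ ancestors, and all its multipliers equal $1$.

\Heading{The main loop.}
Start with weight $1$ on all teams, all difference guesses, and all $(s,\xi)$ with $\xi\in\Z\cap[-R,R]$.
Let $K$ be the number of these accounts, and let $r_0=O(L)$ be the least odd integer that is at least $\log_2K$.
Call a node of depth $0$ a total of $r_0$ times, multiplying every weight by $1-c+c\mu$ after each call.
Output the median of the returned prices.

\subsection{Correctness}\label{subsec:correct}
We fix a complete run, so that everything below is a statement about fixed numbers.
We first check that weight is never created.

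\begin{lemma}\label{lem:total}
At every node with input weights $w$ we have $\sum w\mu\le\sum w$, both over the teams and over the guesses.
\end{lemma}
\begin{proof}
We use induction upwards from the leaves, where the claim is trivial.
In a probe, the child receives the current total weight of the teams and at most twice the current total weight of the guesses.
In each of the two families, $\sum w\rho$ equals the sum of the child's input weights times $\mu'$.
Hence step~4 multiplies the total weight of the experts by at most $(1-3c)(1+2c\eta)+c\le1$, and that of the guesses by at most $1-3c+2c\le1$.

It remains to show that the average reward on each line is at most $1$.
A cut lies in at most two closed intervals between consecutive grid points.
So the guesses not settled at level $i-1$ carry at most a fraction $4r/M_{i-1}\le2^{-21-2i}$ of the input weight of the line.
The average reward is therefore at most $\sum_{i\geq1}2^{21+i}2^{-21-2i}=1$.
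\qed
\end{proof}

Define the \emph{bonus} of an account at a node by
\[\beta=\ln(1+c\mu/2),\qquad\text{so that}\qquad \beta\geq0\quad\text{and}\quad\beta\geq\ln\mu-\ln(2/c).\]
The rewards were chosen so that
\begin{equation}\label{eq:rank}
\text{a guess of rank $i$ has }\beta\geq i\ln2 .
\end{equation}
Since $(1-3c)(1+\eta g)\le2$, the logarithm of the factor~\eqref{eq:update} is at least
\begin{equation}\label{eq:log}
\ln(1-3c)+\ln(1+\eta g)+\ln(1+c\rho/2).
\end{equation}

The next lemma is the key step.
It says that a team does almost as well as if it knew the demands, and that any further loss is matched by the bonuses of the true guesses.
We write $\beta_j$ for the bonuses at the child of probe $j$.

\begin{lemma}\label{lem:team}
Consider an internal node and a number $t$ such that all guesses $(s,q_s-t)$ are present.
For a team $T$, let $g_j^*(T)$ be the gain in probe $j$ of the vector $b^*$ given by $b^*_l=q_{s_l}-t$.
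Then
\[\ln\mu(T)\geq-193-3\sum_\kappa\beta(\kappa)+\sum_{j=1}^r\Bigl(\ln(1-3c)+\ln\bigl(1+\eta g^*_j(T)\bigr)+\beta_j(T)\Bigr),\]
where $\kappa$ ranges over the $21$ true guesses corresponding to the edges of the complete graph on $\{0,\dots,6\}$.
\end{lemma}
\begin{proof}
An expert whose six edges use the levels $i_1,\dots,i_6$ has probability at least
\begin{equation}\label{eq:prior}
7^{-5}\prod_{l=1}^6\frac{2^{-i_l-1}}{M_{i_l}+1}\;\geq\;\exp(-193)\cdot2^{-3(i_1+\dots+i_6)} .
\end{equation}
The multiplier $\mu(T)$ is at least the probability of any one expert times the product of its factors~\eqref{eq:update}.

Suppose first that all $21$ true guesses have rank at most $r$.
Assign an interval to each of them, using the grid at the level of its rank.
The interval is the guess itself if it is a grid point, and otherwise it is the closed interval between its two neighbors.
Let $P$ be the set of vectors $b$ for which every $b_l$ and every $b_l-b_{l'}$ lies in the corresponding interval.
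This is a bounded polyhedron containing $b^*$, so it has a vertex $b$.
The constraints that are tight at a vertex have rank six, so their edges contain a spanning tree.
All interval endpoints are grid points. Hence $b$ is the vector of an expert whose levels are the ranks of six of the true guesses.

For each proposal, all points of an assigned interval compare in the same way with the cut on that line.
These $21$ comparisons determine the order of the seven options.
So $b$ and $b^*$ have the same gain in every probe, and the claim follows from~\eqref{eq:rank}, \eqref{eq:log} and~\eqref{eq:prior}.

Now suppose that some true guess $\kappa$ has rank $r+1$.
Take any expert all of whose levels are $0$.
In each probe, its value of $\ln(1+\eta g)$ is below that of $b^*$ by at most $\ln(13/11)$.
By~\eqref{eq:rank}, the total difference $r\ln(13/11)$ is less than $3\beta(\kappa)$, and the claim follows again.
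\qed
\end{proof}

\Heading{States.}
For the analysis we assign to each node a set of \emph{states} $(m,t)$, where $m$ is a probability distribution on $S$ and $t\geq0$ is a threshold.
A node of depth $0$ has one state: the uniform distribution with $t=0$.

Let $(m,t)$ be a state of a node, and consider one of its probes, with proposal $y$.
Lay out the slots on $[0,1)$ as consecutive half-open intervals of lengths $m(s)$, in order of nonincreasing surplus at $y$.
Let $p(u)$ be the slot at position $u$.
Multiply the mass in $[0,\delta)$ by $6$, and normalize by dividing by $13/8$.
This gives a distribution $m'$ with $\frac8{13}m\le m'\le\theta m$.
For every $u\in[0,\delta)$, the child has the state
\[(m',t_u),\qquad t_u=\max\{t,\,e_{p(u)}(y)\}.\]
By step~2 and the identity
\begin{equation}\label{eq:spawn}
(q_s-q_p)+y_p=q_s-e_p(y),
\end{equation}
the guesses that are true for the threshold of a state are always present.
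A node \emph{fails} in the state $(m,t)$ if its returned price $x$ has $e(x)>t$.

\begin{lemma}\label{lem:leaf}
A leaf fails in none of its states.
\end{lemma}
\begin{proof}
Suppose that $e_s(x)>t$.
Then the surplus of $s$ exceeds $t$ at more than $D/2$ of the ancestors' proposals.
Thresholds do not decrease along the sequence of states that leads to $(m,t)$.
So at each of these proposals the interval of $s$ lies entirely in $[0,\delta)$, and its mass is multiplied by $6\cdot\frac8{13}$.
At every other proposal its mass is multiplied by at least $\frac8{13}$.
Thus $m(s)\geq\alpha^D/(2d)>1$, which is impossible.
\qed
\end{proof}

The \emph{score} of a node in the state $(m,t)$ is $X+46(U+Y)$, where
\[X=\Ex\,\beta(T),\qquad U=\Ex\,\beta(s,q_s-t),\qquad Y=\Ex\,\beta(s,p,q_s-q_p).\]
Here $s$, $p$ and the six members of $T$ are drawn independently from $m$.
Scores are nonnegative.

\begin{lemma}\label{lem:score}
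If a node fails in a state, then its score in that state is at least $240$.
\end{lemma}
\begin{proof}
We use induction upwards, starting from Lemma~\ref{lem:leaf}.
Let an internal node fail in the state $(m,t)$.
For probe $j$, with proposal $y$, take expectations under $m$ and put
\begin{align*}
H_j&=\Ex\ln\bigl(1+\eta g_j^*(T)\bigr),\qquad X_j=\Ex\,\beta_j(T),\qquad U_j=\Ex\,\beta_j(s,q_s-t),\\
Y_j&=\Ex\max\bigl\{\beta_j(s,p,q_s-q_p),\ \beta_j(s,q_s-e_p(y))\bigr\}.
\end{align*}
Averaging Lemma~\ref{lem:team} over the teams gives
\[X+18U+45Y\geq-193-\ln(2/c)+\sum_j\bigl(\ln(1-3c)+H_j+X_j\bigr).\]
The multiplier of a guess is at least $f/2$.
So~\eqref{eq:log} and~\eqref{eq:spawn} give
\[U+Y\geq-2\ln(4/c)+\sum_j\bigl(2\ln(1-3c)+U_j+Y_j\bigr).\]
We add these inequalities.
Since $193+\ln(2/c)+2\ln(4/c)-3r\ln(1-3c)<240$, the score is at least
\begin{equation}\label{eq:sum}
\sum_{j=1}^rZ_j-240,\qquad\text{where }Z_j=H_j+X_j+U_j+Y_j .
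\end{equation}

Fix a probe $j$, and let $x$ be the price returned by its child.
We claim that
\begin{equation}\label{eq:feedback}
e_s(y)\geq\max\{e(x),0\}\quad\Longrightarrow\quad v_s=1 .
\end{equation}
Indeed, $e_s(x)\le e(x)\le e_s(y)$ gives $x_s\geq y_s$.
If this is strict, then $v_s=1$.
Otherwise $e_s(x)=e(x)\geq0$, and $v_s=z_s=1$ by~\eqref{eq:oracle}.
Note also that option $l\geq1$ of $b^*$ has utility $e_{s_l}(y)-t$.

\emph{Case 1: $e(x)\le t$.}
A best option $l\geq1$ of $b^*$ has $e_{s_l}(y)\geq t$, so it pays $1$ by~\eqref{eq:feedback}.
Hence $H_j\geq0$ and $Z_j\geq0$.

\emph{Case 2: $e(x)>t$.}
We show that $Z_j\geq0.005$.
Let $u^*$ be the supremum of the $u\in[0,\delta)$ with $e(x)\le t_u$, or $0$ if there is no such $u$.
Recall that $t_u$ is nonincreasing in $u$.
For $u<u^*$ we have $e_{p(u)}(y)\geq e(x)>t$.
If a team contains such a slot $p(u)$, then option $0$ is not a best option of $b^*$, and all best options pay $1$ by~\eqref{eq:feedback}.
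Therefore
\[H_j\geq\psi(u^*),\qquad\text{where }\psi(u)=\ln\tfrac{13}{12}-(1-u)^6\ln\tfrac{13}{11}.\]

Next put $\varphi=\delta-u^*$. We claim that
\begin{equation}\label{eq:receipt}
X_j+U_j+Y_j\geq\frac{240}{\theta^6}\cdot\frac\varphi\delta .
\end{equation}
We may assume $\varphi>0$.
For each $u\in(u^*,\delta)$ the child fails in the state $(m',t_u)$, so by induction its score there is at least $240$.
We use $m'\le\theta m$ and
\[46(\theta/\delta+\theta^2)<1986<\theta^6<2534.\]
If $t_u=t$ for one of these $u$, then
\[240\le\theta^6X_j+46\theta U_j+46\theta^2Y_j\le\theta^6(X_j+U_j+Y_j).\]
Otherwise $t_u=e_{p(u)}(y)$ for all of them, and we average the child's score over a uniform $u\in(u^*,\delta)$.
The distribution of $p(u)$ is at most $m/\varphi$ pointwise, so
\[240\le\theta^6X_j+46(\theta/\varphi+\theta^2)Y_j\le(\delta/\varphi)\,\theta^6(X_j+Y_j).\]
This proves~\eqref{eq:receipt}.

Consequently $Z_j\geq\psi(u^*)+0.094(1-u^*/\delta)$.
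The right side is concave in $u^*$.
At $u^*=0$ it equals $\ln\frac{11}{12}+0.094>0.006$, and at $u^*=\delta$ it equals $\psi(\frac18)>0.005$.
Hence $Z_j\geq0.005$.

Since the node fails, some slot has surplus above $t$ at the median of the children's prices.
So Case~2 occurs in more than $r/2$ probes.
By~\eqref{eq:sum}, the score is at least $500-240\geq240$.
\qed
\end{proof}

\begin{corollary}\label{cor:correct}
The output $x$ of the main loop satisfies $e(x)\le0$.
\end{corollary}
\begin{proof}
By Lemma~\ref{lem:total}, the total weight does not grow in the main loop, so every final weight is at most $K$.
Since $1-c+c\mu\geq(1-c)\exp(\beta)$, the bonuses of any one account over the $r_0$ calls add up to at most $\ln K+2cr_0$.
The coefficients in a score add up to $93$.
So the scores of these calls add up to at most $93(\ln K+2cr_0)<94r_0$.
If $e(x)>0$, then more than $r_0/2$ of the calls fail, and by Lemma~\ref{lem:score} their scores add up to more than $120r_0$.
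This is a contradiction.
\qed
\end{proof}

\subsection{The number of operations}\label{subsec:time}
We have $\alpha^D\le2d\alpha^2$ and $\ln r/\ln\alpha<29.8$.
So the number of probes is
\[Q=O(r_0r^D)=O(d^{29.8}L).\]
Each probe makes one query and updates $O(d^6)$ experts.
The remaining work is covered by the next two lemmas.

\begin{lemma}\label{lem:market}
A balanced price exists and can be found in $O(d^8)$ operations.
Each of its coordinates is half of a signed sum of $O(d)$ entries of the experts' vectors.
\end{lemma}

\begin{lemma}\label{lem:lines}
All grids, and all weights and multipliers of guesses, can be maintained in $O(d^2D^3QL)$ operations in total.
All numbers in the algorithm have bit length polynomial in $d$ and $L$.
\end{lemma}

Since $D=O(\log d)$, the total is $O(d^{37.8}L+d^{32}L^2)$.
Together with Corollary~\ref{cor:correct}, this proves Theorem~\ref{thm:search}.
We can now state the main result of the section.

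\begin{theorem}\label{thm:zero}
A mean-payoff game with $N\geq2$ vertices and integer weights of absolute value at most $W$, where $W\geq1$, can be solved deterministically in $O(N^{38}\min\{\log(NW),N^4\})$ operations.
It can also be solved by a Las Vegas algorithm in $O(N^{40})$ expected operations.
An exact pure equilibrium of a two-player zero-sum $n$-action alternating move game can be computed deterministically in $O(n^{42})$ operations, or in $O(n^{40})$ expected operations.
\end{theorem}
\begin{proof}
If $\log(NW)>N^4$, first apply Theorem~\ref{thm:red}(2).
In either case $L=O(N^4)$, and Theorems~\ref{thm:red}(1) and~\ref{thm:search} give optimal strategies in $O(N^{38}L)$ operations.
The values are the mean weights of the cycles that these strategies reach.
The Las Vegas version is given in Appendix~\ref{app:random}.

The graph of a two-player zero-sum game has $2n$ vertices.
After clearing denominators, we solve it as a mean-payoff game with weights $u_1$.
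The two optimal strategies form an equilibrium, by inequalities~\eqref{eq:paths} below.
\qed
\end{proof}

A parity game with $\pi$ priorities is a mean-payoff game with $\log W=O(\pi\log N)$ \cite[Section~3.2]{comin}.
Theorem~\ref{thm:search} therefore solves it in $O(N^{38}\pi)$ operations.

\section{Complexity of Computing an Optimal Subgame-Perfect Equilibrium}\label{sect:opt}
We turn to general games, and write $N=kn^{k-1}$ for the number of vertices of $G$.

\begin{theorem}\label{thm:opt}
\begin{enumerate}
\item Every $k$-player alternating move game has an optimal equilibrium that is pure and subgame-perfect.
\item A description of such an equilibrium, of polynomial size, can be computed with $O(kN^{42})$ operations and the solution of one linear program.
The program has $kn^k$ nonnegative variables and $N+k+1$ further constraints.
\end{enumerate}
\end{theorem}

Subsection~\ref{subsec:upper} bounds the social welfare of all equilibria, and Subsection~\ref{subsec:perfect} attains the bound.

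\subsection{An upper bound on the social welfare}\label{subsec:upper}
Let $G^i$ be the mean-payoff game on $G$ in which player $i$ maximizes $u_i$ and the other players jointly minimize it.

\begin{lemma}\label{lem:value}
All vertices of $G^i$ have the same value $\lambda_i$.
\end{lemma}
\begin{proof}
The value of a vertex is the maximum or the minimum of the values of its successors, according to its owner.
Let $\lambda_i$ be the least value of a vertex of player $i$.
From any vertex of player $i+1$, the minimizer makes $k-1$ consecutive moves and can reach every vertex of player $i$.
So all vertices of player $i+1$ have value $\lambda_i$.
Every path reaches such a vertex within $k$ steps, so the same holds for all vertices.
\qed
\end{proof}

Let $\sigma_i$ and $\tau_i$ be optimal memoryless strategies of the maximizer and the minimizer in $G^i$.
Every cycle that follows $\sigma_i$ has mean reward at least $\lambda_i$ for player $i$, and every cycle that follows $\tau_i$ has mean reward at most $\lambda_i$.
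A path decomposes into cycles and fewer than $N$ further edges.
Hence the total reward $u_i(P)$ of a path $P$ with $\ell$ edges satisfies
\begin{equation}\label{eq:paths}
\begin{aligned}
u_i(P)&\geq\lambda_i\ell-2N&&\text{if $P$ follows $\sigma_i$},\\
u_i(P)&\le\lambda_i\ell+2N&&\text{if $P$ follows $\tau_i$}.
\end{aligned}
\end{equation}

As in~\cite{uw,velner}, we describe plays by circulations.
For a nonnegative circulation $f$ on $G$ of total mass $1$, let $u_i(f)$ be the $f$-average of the rewards of player $i$.
Consider the linear program
\begin{equation}\label{eq:lp}
\text{maximize }\sum_iu_i(f)\quad\text{subject to}\quad u_i(f)\geq\lambda_i\ \text{ for all }i.
\end{equation}
It is feasible, because the cycle reached by $(\sigma_1,\dots,\sigma_k)$ satisfies the constraints.

\begin{lemma}\label{lem:upper}
The social welfare of any equilibrium is at most the optimum of~\eqref{eq:lp}.
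\end{lemma}
\begin{proof}
The expected edge frequencies in the first $\ell$ rounds converge, along a subsequence, to a circulation $f$ of mass $1$.
The utility of player $i$ is a limit inferior, so it is at most $u_i(f)$.
It is also at least $\lambda_i$, since player $i$ could switch to $\sigma_i$.
So $f$ is feasible, and its objective value is at least the social welfare.
\qed
\end{proof}

\subsection{The bound is attained by a subgame-perfect equilibrium}\label{subsec:perfect}
Let $f$ be a rational optimal solution of~\eqref{eq:lp}, and put $t_i=u_i(f)\geq\lambda_i$.
Write $f$ as a multiple of $\sum_ln_lC_l$, where the $C_l$ are at most $kn^k$ simple cycles and the $n_l$ are positive integers.

The \emph{reference play} from a vertex proceeds in stages $j=1,2,\dots$.
In stage $j$ it traverses each $C_l$ in turn $jn_l$ times, reaching it by a fixed shortest path.
A prefix of length $\ell\geq1$ meets $O(\sqrt\ell)$ stages, each of length $O(\sqrt\ell)$.
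So it gives player $i$ a total reward of $t_i\ell\pm O(\sqrt\ell)$.
In this subsection the hidden constants may depend on the game.

The players use the following profile.
\begin{quote}
Follow the reference play, and count the departures from it.
If the $J$-th departure is made by player $i$, then for the next $J$ rounds player $i$ plays $\sigma_i$ and the others play $\tau_i$.
Moves in these rounds never count as departures.
Afterwards, start the reference play anew from the current vertex.
\end{quote}

\begin{lemma}\label{lem:perfect}
This profile is subgame-perfect and gives each player $i$ the utility $t_i$.
\end{lemma}
\begin{proof}
Fix a finite history, on which the hidden constants may also depend.
If nobody deviates after it, then any current punishment ends and a reference play continues forever.
So player $i$ gets $t_i$.

Suppose that only player $i$ deviates, and consider the next $\ell$ rounds.
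Every new punishment is directed at $i$.
The $J$-th punishment lasts $J$ rounds, so there are $O(\sqrt\ell)$ of them.
By~\eqref{eq:paths} and $\lambda_i\le t_i$, each departure together with its punishment gives $i$ at most $t_i$ per round plus $O(1)$.
The remaining rounds, apart from $O(1)$ initial ones, form $O(\sqrt\ell)$ segments of reference plays, of lengths $\ell_1,\ell_2,\dots$.
Their reward exceeds $t_i$ per round by $O(\sum_j\sqrt{\ell_j})$ in total, which is $O(\ell^{3/4})$ by the Cauchy--Schwarz inequality.
So player $i$ collects at most $t_i\ell+O(\ell^{3/4})$ on every play, and hence also in expectation.
His utility is therefore at most $t_i$.
\qed
\end{proof}

Lemmas~\ref{lem:upper} and~\ref{lem:perfect} prove Theorem~\ref{thm:opt}(1).
The profile is described by the strategies $\sigma_i,\tau_i$, the cycles $C_l$, and the numbers $n_l$ written in binary.
We obtain these by $k$ applications of Theorem~\ref{thm:zero}, one solution of~\eqref{eq:lp}, and a cycle decomposition.
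This proves Theorem~\ref{thm:opt}(2).

\begin{thebibliography}{99}
\bibitem{amo} R.~K. Ahuja, T.~L. Magnanti, and J.~B. Orlin. \emph{Network Flows}. Prentice Hall, 1993.
\bibitem{as} R.~J. Aumann and L.~S. Shapley. Long-term competition: a game-theoretic analysis. In \emph{Essays in Game Theory}. Springer, 1994.
\bibitem{comin} C. Comin. Explicit strongly polynomial bounds for mean-payoff and parity games. arXiv:2612.09645, 2026.
\bibitem{dutta} P.~K. Dutta. A folk theorem for stochastic games. \emph{J. Economic Theory}, 66, 1995.
\bibitem{em} A. Ehrenfeucht and J. Mycielski. Positional strategies for mean payoff games. \emph{Int. J. Game Theory}, 8, 1979.
\bibitem{fearnley} J. Fearnley. How OpenAI solved the $L_\infty$-norm contraction problem in polynomial time. arXiv:2612.02217, 2026.
\bibitem{fs} Y. Freund and R.~E. Schapire. A decision-theoretic generalization of on-line learning and an application to boosting. \emph{J. Comput. Syst. Sci.}, 55, 1997.
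\bibitem{hm} Hajiaghayi and Mittal. Preprint, 2026. Reference~8 of~\cite{comin}; the bounds are quoted from \cite[Corollary~3]{comin}.
\bibitem{hmnt} D.~S. Hochbaum, N. Megiddo, J. Naor, and A. Tamir. Tight bounds and 2-approximation algorithms for integer programs with two variables per inequality. \emph{Math. Programming}, 62, 1993.
\bibitem{karp} R.~M. Karp. A characterization of the minimum cycle mean in a digraph. \emph{Discrete Math.}, 23, 1978.
\bibitem{lxf} T. Lu, H. Xiao, and Q. Fang. A polynomial algorithm for stochastic mean-payoff games with a fixed number of random positions. arXiv:2611.35463, 2026.
\bibitem{openai} OpenAI. Strongly polynomial linear programming. Preprint, 2026. Cited through the accounts in~\cite{comin,lxf}.
\bibitem{roth} A. Roth, M.-F. Balcan, A. Kalai, and Y. Mansour. On the equilibria of alternating move games. In \emph{SODA}, 2010.
\bibitem{rubinstein} A. Rubinstein. Equilibrium in supergames. In \emph{Essays in Game Theory}. Springer, 1994.
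\bibitem{uw} M. Ummels and D. Wojtczak. The complexity of Nash equilibria in limit-average games. In \emph{CONCUR}, 2011.
\bibitem{velner} Y. Velner. The complexity of infinitely repeated alternating move games. arXiv:1212.6632, 2012.
\bibitem{zp} U. Zwick and M. Paterson. The complexity of mean payoff games on graphs. \emph{Theoret. Comput. Sci.}, 158, 1996.
\end{thebibliography}

\newpage
\appendix
\section*{Appendix}
\section{Proof of Lemma~\ref{lem:market}}
\begin{proof}
Let there be $I=O(d^6)$ experts, and normalize their total weight to $1$.
Round each weight down to a multiple of $c/I$.
This replaces the experts by at most $I/c$ \emph{items} of equal weight, and changes the total gain by at most $c$.
So it suffices to find $y$ at which the gains of the items have a nonpositive sum for every $v$.

Let $\Phi(y)$ be the sum over the items of $\max\{0,\max_l(b_l-y_{s_l})\}$.
This function is convex, piecewise linear and nonnegative, so it attains its minimum.
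Its one-sided derivative in direction $v$ is minus the sum of the gains.
Hence any minimizer of $\Phi$ will do.

We find one by the doubling trick for constraints with two variables (cf.~\cite{hmnt}).
Introduce an independent variable $\zeta_s$ for each slot, and let
\[\Psi(\zeta)=\sum_{\text{items}}\Bigl(\max\{0,\max_l(b_l-\zeta_{s_l})\}+\max\{0,\max_l(b_l+\zeta_{-s_l})\}\Bigr).\]
The convex function $\Psi$ is invariant under the involution $\zeta_s\mapsto-\zeta_{-s}$, and it equals $2\Phi$ at the fixed points of this involution.
So if $\zeta$ minimizes $\Psi$, then $y_s=(\zeta_s-\zeta_{-s})/2$ minimizes $\Phi$.

By linear programming duality, the minimizers of $\Psi$ are the optimal potentials of the following flow problem.
Each item is idle, or delivers one unit to one of its slots $s_l$ for a profit $b_l$.
A mirror copy of the item is idle, or removes one unit from one of the slots $-s_l$ for a profit $b_l$.
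Flow is conserved at every slot, and the profit is maximized.
We represent idleness by one extra vertex of potential $0$.

We insert the items and the mirror copies one at a time.
Each insertion is handled by one shortest augmenting path, as in the successive shortest path algorithm~\cite{amo}.
A residual arc between two of the $2d+1$ vertices changes the choice of one item or mirror copy, and for each ordered pair of vertices only the cheapest arc matters.
We keep these arcs in one heap per pair.
An insertion then costs $O(d^2)$ operations for Dijkstra's algorithm with the current potentials.
It changes $O(d)$ choices, each with $O(1)$ heap updates.
The total is $O(d^6\cdot d^2)$.

Finally, one Bellman--Ford computation in the residual graph gives optimal potentials.
These are signed sums of $O(d)$ entries $b_l$.
\qed
\end{proof}

\section{Proof of Lemma~\ref{lem:lines}}
\begin{proof}
We call a step function of an integer variable in $[-2R,2R]$, together with a shift of that variable, a \emph{component}.
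The weights on a line $(s,p)$ form one component.
The weights on a line $s$ are a sum of $O(dD)$ components: one from the main loop, and one for each slot $p$ and each ancestor, shifted by that ancestor's $y_p$.
So a node has $O(d^2D)$ components.

We store each component in a persistent binary trie of depth $O(L)$, with subtree sums and lazy multiplicative tags.
Copying a component then costs $O(1)$ operations.
Finding a quantile, or multiplying by a constant on an interval, costs $O(L)$.

To compute a grid of order $M$, round every guess up to the next of the $M$ quantiles of its component.
Then take the first $M-1$ quantiles of the resulting distribution on $O(dD)$ points, and add the least and the greatest guess.
Consider the guesses strictly between two consecutive grid points.
Those whose rounded value also lies strictly between them carry at most a $1/M$ fraction of the weight.
In each component, the others lie strictly between two consecutive quantiles, so they carry at most another $1/M$ fraction.
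This gives a grid of order $M$, at a cost of $O(d^2DL)$ operations per node for all lines.

On each line, the reward is a step function with $O(1)$ pieces.
Let a node have $Q'$ probes in its subtree.
By induction, its multiplier on a line $s$ is a step function with $O(Q')$ pieces.
Its multiplier on a line $(s,p)$ has $O(DQ')$ pieces, because each child also contributes a shifted copy of its multiplier on the line $s$.
The parent applies these multipliers to all its components in $O(d^2D\cdot DQ'\cdot L)$ operations.
The numbers $Q'$ add up to $O(DQ)$ over all nodes, which gives the stated bound.

It remains to bound the bit lengths.
A grid point is an integer in $[-2R,2R]$, possibly shifted by a price of an ancestor.
By Lemma~\ref{lem:market}, each level of the recursion therefore adds $O(\log d)$ bits to the prices.
The multipliers are built from a fixed finite set of rational constants by additions and multiplications.
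In particular, the multiplier of a team is the sum over its experts of the probability times the product of the factors~\eqref{eq:update}.
By induction, a multiplier has a denominator dividing $C^{Q'}$ and magnitude at most $C^{Q'}$, for an absolute constant $C$.
So all weights have $O(Q)$ bits.
\qed
\end{proof}

\section{The Las Vegas version of Theorem~\ref{thm:zero}}\label{app:random}
\begin{proof}
Apply Theorem~\ref{thm:red}(2), so that $d=N$ and $L=O(N^4)$.
In the proof of Lemma~\ref{lem:market}, replace the $O(d^6)$ items by a uniform sample of $O(d\log d)$ of them.

The list of gains of all items depends only on $v$ and on the face containing $y$ in an arrangement of $O(d^6)$ hyperplanes.
So there are $d^{O(d)}$ possible lists.
By Hoeffding's inequality and a union bound, with probability at least $1-1/(2Q)$ the sample estimates the average of every list to within $c$.
In that event, a minimizer for the sample is balanced.
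A probe now costs $O(d^6)$ operations, apart from the work counted in Lemma~\ref{lem:lines}.

A run therefore costs $O(d^{35.8}L+d^{32}L^2)=O(N^{40})$ operations, and all its proposals are balanced with probability at least $1/2$.
We compute what each of the two resulting strategies guarantees from each vertex, using Karp's algorithm~\cite{karp}.
The strategies are optimal exactly when these guarantees coincide.
If they do not, we repeat the run.
The expected number of runs is at most two.
\qed
\end{proof}

\end{document}
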